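\documentclass{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\begin{document}

\title{The Cauchy Problem in Generic New General Relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}

Generic models of New General Relativity have eight degrees of freedom, both in the weak field limit and in the non-linear Hamiltonian count. This number does not tell us whether their initial data can be evolved. We prove that the non-linear vacuum Cauchy problem of a generic model with parameters $a,b,c$ is well posed if and only if $2ac=b(a+b)$. On this conic, which passes through General Relativity, the field equations reduce to quasilinear wave equations. Off the conic, the tensor part of the background torsion mixes the vector and scalar modes, and waves of frequency $\lambda$ grow at a rate proportional to $\lambda^{1/3}$. As a result, the problem is ill posed in every gauge around every vacuum solution with non-zero tensor torsion. Non-linear well-posedness fails even at the trivial Minkowski tetrad, in the $C^\infty$ topology.

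\end{abstract}

\section{Introduction}

New General Relativity (New GR) \cite{HaSh} is the family of teleparallel models with a parity-even Lagrangian quadratic in torsion. In the pure tetrad approach, its variable is a co-tetrad $e^A=e^A_\mu dx^\mu$, and the metric is $g_{\mu\nu}=\eta_{AB}e^A_\mu e^B_\nu$ with $\eta=\mathrm{diag}(+1,-1,-1,-1)$. Capital indices refer to the tetrad basis. The dual vector fields $D_A$ act on tetrad components as on scalars. The torsion is given by
\begin{equation}
\label{tors}
T^A=de^A=\tfrac12T^A{}_{BC}\,e^B\wedge e^C,\qquad [D_B,D_C]=-T^A{}_{BC}D_A .
\end{equation}
Its vector part is $T_B=T^A{}_{BA}=\mathrm{div}D_B$, and its axial part is $H_{ABC}=T_{ABC}+T_{BCA}+T_{CAB}$. The remaining sixteen components form an irreducible real representation of the Lorentz group, the {\it tensor torsion}. With the parameters $a,b,c$ of Ref.~\cite{GSV}, the action is $S=\int d^4x\sqrt{-g}\,\mathfrak T$, where
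\begin{equation}
\label{lag}
\mathfrak T=\frac a4T_{ABC}T^{ABC}+\frac b2T_{ABC}T^{BAC}-c\,T_AT^A .
\end{equation}
The choice $a=b=c=1$ gives the scalar $\mathbb T$ of the teleparallel equivalent of General Relativity (GR). We put
\begin{equation}
\label{par}
m=\frac{a+b}2,\qquad \beta=\frac{a-b}2,\qquad \alpha=c-m,\qquad \rho=3c-m=2m+3\alpha .
\end{equation}
A model is called {\it generic}, or Type 1, if $m\alpha\beta\rho\neq0$. We assume this throughout, and we work in vacuum.

Golovnev, Semenova and Vandeev \cite{GSV} solved the linearised equations around the trivial tetrad and found eight dynamical modes in the generic models. They concluded that these are the most promising models, and that non-linear corrections should not spoil their weak field properties. The analysis was later extended to flat cosmologies \cite{GSV2}, and the non-linear Hamiltonian count gives eight as well \cite{TB,Bah}. On the other hand, Bahamonde, Blixt, Dialektopoulos and Hell \cite{Bah} showed that the vector modes contain ghosts, in line with older studies of the particle spectrum \cite{KN}. Whether ghosts alone disqualify a classical model is disputed \cite{Gol}. In any case, the sign of the energy does not decide whether solutions exist and depend continuously on their data. Predictability has been discussed for the non-generic model $\alpha=0$ \cite{Kop}, and hyperbolicity for the equivalent of GR \cite{CG}. We are not aware of a theorem on the Cauchy problem of the generic models.

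In this paper we settle that problem for all generic parameters. The answer is governed by one number,
\begin{equation}
\label{Delta}
\Delta=ac-\frac{b(a+b)}2=m\alpha+2m\beta+\alpha\beta .
\end{equation}
The non-linear theory is well posed if $\Delta=0$ and ill posed otherwise. In particular, the whole region $m,\alpha,\beta>0$ favoured in Ref.~\cite{GSV} is ill posed. The positive result follows the strategy of Choquet-Bruhat \cite{CB}, in a gauge adapted to the torsion. The negative results use the method of asymptotic solutions of Lax and of Ivrii and Petkov \cite{Lax,IP}. For non-linear ill-posedness of non-hyperbolic systems, see M\'etivier \cite{Met}.

Section 2 collects the field equations, the constraints and their linearisation. Section 3 treats the tensor, scalar and vector sectors of the principal symbol. In Section 4 we find how torsion mixes these sectors and construct the growing waves. Section 5 states and proves the results on the Cauchy problem and compares them with earlier work. We conclude in Section 6.

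\section{Dynamics of the generic models}

The Lagrangian (\ref{lag}) can be rewritten as
\begin{equation}
\label{lag2}
\mathfrak T=\frac m2T_{ABC}T^{ABC}-\frac b{12}H_{ABC}H^{ABC}-c\,T_AT^A
=m\mathbb T+\frac\beta{12}H_{ABC}H^{ABC}-\alpha T_AT^A ,
\end{equation}
or as $\mathfrak T=\frac12T_{ABC}\mathfrak S^{ABC}$ with
$$\mathfrak S_{ABC}=mT_{ABC}-\frac b2H_{ABC}+c\left(\eta_{AB}T_C-\eta_{AC}T_B\right).$$
A variation $\delta e^A=h^A{}_Be^B$ changes the torsion components by
$$\delta T_{ABC}=D_Bh_{AC}-D_Ch_{AB}+h_{AE}T^E{}_{BC}-T_{AEC}h^E{}_B-T_{ABE}h^E{}_C .$$
Hence $\delta S=2\int d^4x\sqrt{-g}\,h_{AB}\mathfrak G^{AB}$, and the field equations are $\mathfrak G^{AB}=0$ with
\begin{equation}
\label{eom}
\mathfrak G^{AB}=(D_C+T_C)\mathfrak S^{ABC}+\tfrac12\mathfrak S^{AEF}T^B{}_{EF}-\mathfrak S^{EBF}T_E{}^A{}_F+\tfrac12\eta^{AB}\mathfrak T .
\end{equation}
The antisymmetric part and the trace are
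\begin{align}
\label{asym}
\mathfrak G^{AB}-\mathfrak G^{BA}&=\beta(D_C+T_C)H^{ABC}-\alpha\left(D^AT^B-D^BT^A\right),\\
\label{trace}
\mathfrak G^A{}_A&=\rho\,(D_A+T_A)T^A+\mathfrak T .
\end{align}
To get (\ref{asym}), take $h$ antisymmetric in the second form of (\ref{lag2}). The $\mathbb T$ term changes by a divergence, and the other two change by $-\beta H^{ABC}D_Ch_{AB}+2\alpha T^BD^Ah_{AB}$.

Diffeomorphisms act by $h^A{}_B=D_B\zeta^A+T^A{}_{CB}\zeta^C$. They lead to the Bianchi identity
\begin{equation}
\label{Bianchi}
(D_B+T_B)\mathfrak G_A{}^B=T^C{}_{AB}\,\mathfrak G_C{}^B .
\end{equation}

\subsection{Linearisation}

Around a vacuum solution we write $\delta\mathfrak G=Lh$. The operator $L$ is a Hessian of the action, so it is formally self-adjoint for the pairing $\langle h,h'\rangle=h_{AB}h'^{AB}$ and the metric volume. For every $h$, the tensor $Lh$ obeys (\ref{Bianchi}).

The principal symbol $P(\xi)$ of $L$ is obtained by $D_A\to\xi_A$. It satisfies $\langle h,P(\xi)h\rangle=-q_\xi(h)$, where $q_\xi(h)$ is the value of $\mathfrak T$ at $T_{ABC}=\xi_Bh_{AC}-\xi_Ch_{AB}$. With $p_A=h_{AB}\xi^B$ and $r_A=h_{BA}\xi^B$,
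\begin{multline}
\label{q}
q_\xi(h)=\xi^2\left(\frac a2h_{AB}h^{AB}+\frac b2h_{AB}h^{BA}-c\,(\mathrm{tr}\,h)^2\right)\\
-\frac a2p^2-b\,p\cdot r-\left(c-\frac b2\right)r^2+2c\,(\xi\cdot r)\,\mathrm{tr}\,h .
\end{multline}
The gauge polarisations $h=\zeta\otimes\xi$ lie in the kernel of $P(\xi)$.

\subsection{Initial data}

Let $\Sigma=\{t=0\}$ be spacelike, and put $n=dt$, $\mathcal L=\sqrt{-g}\,\mathfrak T$ and $\pi^i_A=\partial\mathcal L/\partial\dot e^A_i$. The kinetic form is $q_n$. For $n_A=(1,0,0,0)$ it equals
\begin{equation}
\label{kin}
m\,h_{\langle ij\rangle}^2+\beta\,h_{[ij]}^2+\alpha\,h_{0i}^2-\frac\rho3\,(h_{ii})^2 ,
\end{equation}
where the angular brackets denote the symmetric traceless part. This form is non-degenerate in the twelve velocities. Therefore $(e^A_i,\pi^i_A)$ determine all of $T_{ABC}$ on $\Sigma$, and the equations $\delta S/\delta e^A_i=0$ can be solved for $\ddot e^A_i$.

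The other four equations are the constraints
\begin{equation}
\label{con}
\mathcal C_A\equiv\partial_i\pi^i_A+f_A=0,\qquad f_A=\frac{\partial\mathcal L}{\partial e^A_0},\qquad
e^A_\mu f_A=\delta^0_\mu\mathcal L-T^A{}_{\mu i}\pi^i_A .
\end{equation}
The last identity says that $\mathcal L$ is a scalar density. Its tangential and normal projections show that $f_A$ is a smooth function of $e_i,\partial_je_i,\pi$ only, of second degree in $\pi$. By {\it data} we mean smooth fields $(e^A_i,\pi^i_A)$ that have a spacelike induced metric and satisfy (\ref{con}).

\section{The sectors of the principal symbol}

Fix a null covector $k$, and let $\nu=k\cdot n\neq0$. Let $\Pi$ be the plane spanned by $k$ and $n$. Its orthogonal complement, the screen, has a basis $u_1,u_2$ with $u_i\cdot u_j=-\delta_{ij}$. We need $q_\xi$ for
$$\xi=k+wn,\qquad \xi^2=2\nu w+O(w^2).$$
This form is invariant under rotations and reflections of the screen. So the tensor, pseudoscalar and scalar sectors, and the two vector sectors along $u_1$ and $u_2$, are mutually orthogonal. In each sector we choose a complement to the gauge polarisations $\zeta\otimes k$.

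\subsection{The tensor sector}

For a symmetric traceless screen tensor $Y$, the formula (\ref{q}) gives
\begin{equation}
\label{qY}
q_\xi(Y)=m\,\xi^2\,Y_{AB}Y^{AB}.
\end{equation}

\subsection{The scalar sector}

For the pseudoscalar $u_1\wedge u_2=u_1\otimes u_2-u_2\otimes u_1$ we get
\begin{equation}
\label{qs}
q_\xi(u_1\wedge u_2)=2\beta\xi^2=4\beta\nu w+O(w^2).
\end{equation}

The true scalars are $h=y+\psi\Gamma$, where $y\in\Pi\otimes\Pi$ and $\Gamma$ is the projector onto the screen. They have no axial torsion, and their torsion vector is $v=\xi\,\mathrm{tr}\,h-r\in\Pi$. The torsion produced by $y$ is two-dimensional, so it is fixed by its trace $v-2\psi\xi$. This gives $T_{ABC}T^{ABC}=2(v-2\psi\xi)^2+4\psi^2\xi^2$, and (\ref{lag2}) yields
$$q_\xi=m(v-2\psi\xi)^2+2m\psi^2\xi^2-cv^2=-\alpha\left(v+\frac{2m}\alpha\psi\xi\right)^2+\frac{2m\rho}\alpha\,\xi^2\psi^2 .$$

Our gauge complement is $y=\zeta\otimes n$ with $\zeta\in\Pi$. At $\xi=k$ we have $v=(\zeta\cdot n+2\psi)k-(\zeta\cdot k)n$, so $(v,\psi)$ are coordinates on it. The form $q_k$ is non-degenerate on the plane $\psi=0$. Its kernel is spanned by the polarisation $\Psi$ defined by
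\begin{equation}
\label{qpsi}
\psi=1,\quad v=-\frac{2m}\alpha k,\qquad\text{for which}\qquad q_\xi(\Psi)=\frac{4m\rho\nu}\alpha\,w+O(w^2).
\end{equation}

\subsection{The vector sector}

Let $h=y\otimes u_j+u_j\otimes y'$ with $y,y'\in\Pi$. Denote the area form of $\Pi$ by $\times$, oriented so that $y\times k=y\cdot k$. It obeys $(y\times\xi)(y'\times\xi)=(y\cdot\xi)(y'\cdot\xi)-\xi^2\,y\cdot y'$. Then (\ref{q}) becomes
$$q_\xi=\frac m2\big((y+y')\times\xi\big)^2+\frac\beta2\big((y-y')\times\xi\big)^2+\alpha\,(y\cdot\xi)^2 .$$
Our gauge complement is spanned by $n\otimes u_j$, $u_j\otimes n$ and the null rotation
$$X_j=k\wedge u_j .$$
For $h=\chi X_j+w\,(R_1\,n\otimes u_j+R_2\,u_j\otimes n)$ we find $q_\xi=w^2\nu^2Q+O(w^3)$, where
$$Q=\frac m2(R_1+R_2)^2+\frac\beta2(R_1-R_2-2\chi)^2+\alpha(R_1+\chi)^2 .$$
The determinant of $Q$ is $4m\alpha\beta$, and that of its $(R_1,R_2)$ block is $\Delta/2$. If $\Delta\neq0$, elimination of $R_1,R_2$ therefore leaves
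\begin{equation}
\label{qchi}
Q_{\rm eff}=\frac{8m\alpha\beta}\Delta\,\chi^2 .
\end{equation}

To summarise, for $\Delta\neq0$ our twelve-dimensional gauge complement has two parts. The six polarisations $X_1,X_2,\Psi,u_1\wedge u_2,Y$ are annihilated by $P(k)$. On the remaining six-dimensional space $\mathcal R$, the form $q_k$ is non-degenerate.

\section{Mixing of the sectors by torsion}

In this Section $\Delta\neq0$, and the background is any smooth vacuum solution with non-zero tensor torsion at a point $o\in\Sigma$. For a null $k$ and $u\perp k$, define
\begin{equation}
\label{kappa}
\kappa(u)=T_{ABC}\,k^Ak^Bu^C .
\end{equation}
The torsions for which (\ref{kappa}) vanishes for all such $k,u$ form a Lorentz-invariant subspace. It contains the vector and axial parts. It is not the whole space, as a torsion whose only independent component is $T_{102}$ shows. By irreducibility of the tensor part, some null $k$ at $o$ has $\kappa\neq0$.

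Extend this $k$ to $k=d\varphi$, with $\varphi$ a local solution of the eikonal equation. The construction of Section 3 now applies smoothly at every point near $o$. We choose the screen basis so that $\kappa(u_2)=0$, and we write $\kappa=\kappa(u_1)>0$. By (\ref{tors}),
\begin{equation}
\label{curl}
k^Au^B(D_Ak_B-D_Bk_A)=-\kappa(u).
\end{equation}

\subsection{The coupling}

For $h=e^{i\lambda\varphi}\hat h$ we have
\begin{equation}
\label{conj}
e^{-i\lambda\varphi}Lh=\left(-\lambda^2P(k)+i\lambda L_1+L\right)\hat h ,
\end{equation}
where $L_1=[L,\varphi]$ is a real, first order, anti-self-adjoint operator. We expand $\hat h$ in the twelve polarisations of Section 3 and pair (\ref{conj}) with the same twelve. This gives a $12\times12$ system. Its terms proportional to $\lambda^2$, $\lambda\partial_t$ and $\partial_t^2$ form the matrix of $\lambda^2q_{k+wn}$, with $w=\partial_t/(i\lambda)$.

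Only a few other entries are needed. Since $X_j$ is antisymmetric, its row is the linearisation of (\ref{asym}):
$$\langle X_j,Lh\rangle=k_Au_{jB}\left[\beta(D_C+T_C)\delta H^{ABC}+\beta H^{ABC}\delta T_C-\alpha\left(D^A\delta T^B-D^B\delta T^A\right)\right]+\ldots$$
The omitted terms contain no derivatives of $h$. Here $\delta T_A=e^{i\lambda\varphi}(i\lambda v_A+O(1))$ and $\delta H=e^{i\lambda\varphi}(i\lambda G+O(1))$, with $v$ and $G$ algebraic in $\hat h$. When one of the displayed derivatives hits the exponential, the result vanishes identically, because $k^2=k\cdot u_j=0$ and $\delta H$ is totally antisymmetric. So $\langle X_j,L_1\hat h\rangle$ is the displayed expression with $\delta T\to v$ and $\delta H\to G$.

Now take $\hat h=\chi_1X_1+\chi_2X_2+\psi\Psi+s\,u_1\wedge u_2+Y$ with arbitrary variable coefficients. Then
$$v=-\frac{2m}\alpha\,\psi\,k,\qquad G=-2s\,\Omega,\qquad \Omega=k\wedge u_1\wedge u_2,\qquad k_A\Omega^{ABC}=0 .$$
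The terms with $T_C$, with $H^{ABC}$ and with derivatives of $\psi$ or $s$ drop out. What remains is
$$\langle X_j,L_1\hat h\rangle=2m\psi\,k^Au_j^B(D_Ak_B-D_Bk_A)+2\beta s\,u_{jB}\Omega^{BCA}D_Ck_A .$$
We have $u_{1B}\Omega^{BCA}=(k\wedge u_2)^{CA}$ and $u_{2B}\Omega^{BCA}=-(k\wedge u_1)^{CA}$. Hence (\ref{curl}) gives
\begin{equation}
\label{coupling}
\langle X_1,L_1\hat h\rangle=-2m\kappa\,\psi,\qquad \langle X_2,L_1\hat h\rangle=2\beta\kappa\,s .
\end{equation}
Thus the $XX$ and $XY$ entries of $L_1$ vanish, and its entries between $X$ and the two scalars contain no derivatives. By anti-self-adjointness, the transposed entries are the same with the opposite sign.

\subsection{The growing waves}

Put $\lambda=\varepsilon^{-3}$, $t=\varepsilon\tau$ and
$$\hat h=\chi_1X_1+\chi_2X_2+\varepsilon\left(\psi\Psi+s\,u_1\wedge u_2+Y\right)+\varepsilon^2R,\qquad R\in\mathcal R .$$
Give these three groups the weights $0,1,2$, and multiply their rows by $\varepsilon^2,\varepsilon^3,\varepsilon^4$. An entry of total weight $j$ then acquires the factor $\varepsilon^{2+j}$. No negative powers of $\varepsilon$ survive:
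\begin{itemize}
\item $\lambda^2P(k)$ is of order $\varepsilon^{-6}$ and occurs only at weight $4$;
\item the $\partial_t$ part of $\lambda L_1$ is of order $\varepsilon^{-4}$, and by (\ref{coupling}) it is absent at weights $0$ and $1$;
\item the rest of $\lambda L_1$ is of order $\varepsilon^{-3}$ and is absent at weight $0$;
\item $L$ is of order $\varepsilon^{-2}$.
\end{itemize}

After Taylor expansion of the coefficients in $t$, the operator becomes $\mathcal A_0+\varepsilon\mathcal A_1+\ldots$. Each $\mathcal A_j$ is a differential operator in $(\tau,x^i)$ with coefficients polynomial in $\tau$, and $\mathcal A_0$ has no spatial derivatives. The $\mathcal R$ rows of $\mathcal A_0$ determine $R$ algebraically. Eliminating $R$ and using (\ref{qY})--(\ref{qchi}) and (\ref{coupling}), we obtain $2im\nu Y'=0$ and
\begin{equation}
\label{lead}
\begin{aligned}
\frac{8m\alpha\beta\nu^2}\Delta\,\chi_1''&=-2im\kappa\,\psi, &\qquad \frac{4m\rho\nu}\alpha\,\psi'&=2m\kappa\,\chi_1,\\
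\frac{8m\alpha\beta\nu^2}\Delta\,\chi_2''&=2i\beta\kappa\,s, &\qquad 4\beta\nu\,s'&=-2\beta\kappa\,\chi_2 .
\end{aligned}
\end{equation}
A prime denotes $\partial_\tau$, and the coefficients are taken at $t=0$. Therefore $\chi_j'''=\sigma_j^3\chi_j$, with
\begin{equation}
\label{disp}
\sigma_1^3=-\frac{i\Delta\,\kappa^2}{8\beta\rho\,\nu^3},\qquad \sigma_2^3=-\frac{i\Delta\,\kappa^2}{8m\alpha\,\nu^3}.
\end{equation}
Each cubic has roots with real parts $\pm\frac{\sqrt3}2|\sigma_j|$. The corresponding waves behave as $\exp(\sigma_j\lambda^{1/3}t)$.

We now continue the construction to all orders. Let $\sigma(x)$ be the root of the first cubic with negative real part. Let $\mathcal P$ be the space of functions $e^{\sigma(x)\tau}\times$(a polynomial in $\tau$ with smooth coefficients). Every $\mathcal A_j$ preserves $\mathcal P$.

The operator $\mathcal A_0$ has a right inverse on $\mathcal P$ which preserves supports in $x$. Indeed, after algebraic elimination of $R,\psi,s$, one has to invert only $\partial_\tau$ and $\partial_\tau^3-\sigma_j^3$. On the polynomial factor they act as $\sigma+\partial_\tau$ and
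$$(\sigma^3-\sigma_j^3)+\partial_\tau\left(3\sigma^2+3\sigma\partial_\tau+\partial_\tau^2\right).$$
The ratio $\sigma_j^3/\sigma^3$ is a constant, so the first bracket vanishes either everywhere or nowhere. In both cases a finite Neumann series, with one integration in the first case, gives the inverse.

Start from the solution of (\ref{lead}) with $\chi_1=\chi_0(x)e^{\sigma\tau}$ and $\chi_2=s=Y=0$. Here $\chi_0\not\equiv0$ is any real smooth function supported near $o$. Solve for the higher orders in $\mathcal P$, truncate the series, and multiply by a cut-off in $t$ equal to $1$ near $t=0$. Elements of $\mathcal P$ decay exponentially for $\tau\geq0$. So, for any given $N$, a long enough truncation makes the twelve rows of $E=e^{-i\lambda\varphi}Lh$ of order $\lambda^{-N}$ for $t\geq0$, together with all their $(\tau,x)$ derivatives.

The four remaining rows are $E_{AB}k^B$. The identity (\ref{Bianchi}) reads
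$$i\lambda E_A{}^Bk_B=-(D_B+T_B)E_A{}^B+T^C{}_{AB}E_C{}^B .$$
In the $C^\ell$ norms in $(\tau,x)$, it implies $\|Ek\|_\ell\leq C\varepsilon^2(\|Ek\|_{\ell+1}+\lambda^{-N})$. Since all these norms are $O(\lambda^2)$, iteration gives $Ek=O(\lambda^{-N})$ too.

We have proved the following. {\it For every $N$ there are smooth, uniformly bounded perturbations $h_\lambda$ on $t\geq0$, supported in any prescribed neighbourhood of $o$, such that}
\begin{equation}
\label{wkb}
Lh_\lambda=O(\lambda^{-N}),\qquad h_\lambda\big|_\Sigma=e^{i\lambda\varphi}\left(\chi_0X_1+O(\lambda^{-1/3})\right).
\end{equation}
The root with positive real part gives the same statement on $t\leq0$.

\section{On the Cauchy problem}

The results are summarised in the table.

\begin{center}
{\bf The vacuum Cauchy problem of generic New GR}

\smallskip
\begin{tabular}{c|c|l|l}
\hline
& model & background & Cauchy problem\\
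\hline
A & $\Delta=0$ & any & non-linearly well posed\\
B & $\Delta\neq0$ & with tensor torsion & linearly and non-linearly ill posed\\
C & $\Delta\neq0$ & without tensor torsion & linearly well posed\\
D & $\Delta\neq0$ & trivial tetrad & non-linearly ill posed\\
\hline
\end{tabular}
\end{center}

The precise statements are as follows.

\medskip\noindent{\bf A.} {\it Let $\Delta=0$. All data have a smooth development near $\Sigma$. It is unique up to diffeomorphisms, and its domains of dependence are those of the metric. On a three-torus, in a suitable gauge, the solution map is locally Lipschitz from $H^{\ell+1}\times H^\ell$ to $H^\ell$ for integers $\ell\geq3$, and it is continuous in $C^\infty$.}

\medskip\noindent{\bf B.} {\it Let $\Delta\neq0$, and let a smooth solution $e$ have non-zero tensor torsion at $o\in\Sigma$. Let $U$ be any small enough closed neighbourhood of $o$ in $t\geq0$. Then the following hold as $\lambda\to\infty$.

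(i) There are solutions of the linearised constraints near $o$, of size $O(\lambda^\ell)$ in every $C^\ell$, with this property. Any $C^2$ solution of $Lh=0$ in $U$ with these data has $\sup_U|h|\geq C_N^{-1}\lambda^N$ for every $N$.

(ii) For every $M\geq1$ there are exact data near $o$, at distance $O(\lambda^{\ell-M})$ in every $C^\ell$ from those of $e$, with this property. Any $C^2$ solution $e'$ in $U$ with these data has $\|e'-e\|_{C^2(U)}\geq C^{-1}\lambda^{-M/2}$.}

\medskip\noindent{\bf C.} {\it If the tensor torsion of a smooth solution vanishes identically, then the linearised problem is locally well posed modulo gauge, with a loss of at most one derivative.}

\medskip\noindent{\bf D.} {\it Let $\Delta\neq0$. There are $\ell$, $\delta_0>0$, times $t_j\to0$, and data on a three-torus converging in $C^\infty$ to the data of a constant tetrad, with this property. In the gauge $e^A_0=\delta^A_0$, no smooth solution which has the $j$-th data and shares their symmetries stays within $C^\ell$ distance $\delta_0$ of the constant tetrad for $0\leq t\leq t_j$.}

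\medskip

Statement B involves no gauge condition. Taking $M$ large in (ii), we see that no choice of solutions is H\"older continuous from $C^\ell$ to $C^2$ with an exponent above $\frac12$, however large $\ell$ is.

In statement D, a constant tetrad is the trivial one in other linear coordinates. The gauge means $\partial_t=D_0$ and is always available near $\Sigma$. A unique solution in this gauge inherits the symmetries of its data. So existence, uniqueness and continuous dependence cannot all hold at Minkowski space.

\subsection{The $\Delta=0$ models}

Here $a\neq0$, since otherwise $b=0$ and $m=0$. Define
$$(Kh)_{AB}=a\,h_{AB}+b\,h_{BA}-b\,\eta_{AB}\,\mathrm{tr}\,h,\qquad z_A=(Kh)_{AB}\xi^B .$$
The eigenvalues of $K$ are $2m$, $2\beta$ and $a-3b=-a\rho/m$, so $K$ is invertible. Substituting $c=b(a+b)/(2a)$ in (\ref{q}), we get $q_\xi=\frac12\xi^2\langle h,Kh\rangle-\frac1{2a}z^2$, that is,
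\begin{equation}
\label{square}
P(\xi)h=-\frac12\,\xi^2Kh+\frac1{2a}K(z\otimes\xi).
\end{equation}
The vector $z$ is the symbol of
\begin{equation}
\label{gauge}
Z^A=a\,g^{\mu\nu}\partial_\mu e^A_\nu-b\,T^A=(a-b)\,T^A-a\,e^A_\mu\,\square x^\mu .
\end{equation}
The second form follows from $T^A=\mathrm{div}D^A$.

Consider the reduced equations
\begin{equation}
\label{red}
\mathfrak G_{AB}=\frac12D_BZ_A+\frac b{2a}\left(D_AZ_B-\eta_{AB}D^CZ_C\right).
\end{equation}
Both sides are linear in second derivatives, with coefficients depending on $e$ only. By (\ref{square}), applying $K^{-1}$ brings them to the form
$$g^{\mu\nu}\partial_\mu\partial_\nu e=F(e,\partial e).$$
For such systems, local existence, uniqueness, persistence of regularity, the domain of dependence property and the Lipschitz estimate in A are standard \cite{CB,HKM}.

Given the data, we choose $e^A_0$ on $\Sigma$ to be the unit normal and find $\dot e^A_i$ from the momenta. We then fix $\dot e^A_0$ by requiring $Z|_\Sigma=0$. This is possible because $\dot e^A_0$ enters (\ref{gauge}) only through $a\,g^{00}\dot e^A_0$.

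It remains to show that $Z=0$ for the resulting solution of (\ref{red}). On $\Sigma$ we have $D_BZ_A=n_B\dot Z_A$, so (\ref{red}) gives $\mathfrak G_{AB}n^B=\frac12n^2\dot Z_A$. The constraints therefore imply $\dot Z|_\Sigma=0$. Next, insert (\ref{red}) into (\ref{Bianchi}). The second derivatives proportional to $b$ combine into a commutator, which is of first order. So $Z$ obeys a linear homogeneous wave equation with zero data. Hence $Z=0$ and $\mathfrak G=0$.

Conversely, the condition $Z=0$ is the linear wave equation $a\,\square x^\mu=(a-b)T^AD_Ax^\mu$ for the coordinates. Any smooth solution can thus be put into this gauge near $\Sigma$, with the above initial values. It then solves (\ref{red}), which gives uniqueness up to diffeomorphisms. Local developments are patched together by this uniqueness, as in GR. This proves A.

\subsection{The $\Delta\neq0$ models with tensor torsion}

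We use $\varphi$, $u_1$ and $\chi_0$ from Section 4, with $h_\lambda$ supported in $U$ and vanishing near $\partial U\setminus\Sigma$. Choose a small coordinate cube around $o$ in $\Sigma$ on which $\partial_1\varphi\neq0$. Keep $e^A_i$ unchanged and add to the momenta
\begin{equation}
\label{seed}
\delta\pi^i_A=\lambda^{-M}\chi_0\cos(\lambda\varphi)\,n_Au_1^i+\delta^i_1\,\varpi_A .
\end{equation}
The vector $u_1$ is tangent to $\Sigma$, and $u_1^i\partial_i\varphi=0$. So the constraints (\ref{con}) become an ordinary differential equation along $x^1$,
$$\partial_1\varpi=B_1\varpi+\lambda^{-M}B_2\cos(\lambda\varphi)+O\left(\lambda^{-2M}+|\varpi|^2\right),$$
with smooth $B_1,B_2$ independent of $\lambda$. Solve it with $\varpi=0$ on one face of the cube. An integration by parts in the oscillating term and Gronwall's inequality give $\varpi=O(\lambda^{-M-1})$. Differentiating the equation gives $\|\delta\pi\|_{C^\ell}=O(\lambda^{\ell-M})$. These are the data for (ii). For (i), we put $M=0$ and drop the quadratic terms.

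Let $\mathfrak e^A=h^A{}_Be^B$ be any $C^2$ perturbation with $\mathfrak e^A_i|_\Sigma=0$, and let $\delta\pi[h]$ be its linearised momentum. Green's formula for the Hessian of the action reads
\begin{equation}
\label{green}
2\int_Ud^4x\sqrt{-g}\left(\langle\bar h_\lambda,Lh\rangle-\langle L\bar h_\lambda,h\rangle\right)=\int_\Sigma d^3x\,(\bar h_\lambda)^A{}_i\,\delta\pi^i_A[h].
\end{equation}
Since $(X_1)^A{}_i\,n_Au_1^i=-\nu$, the formulae (\ref{wkb}) and (\ref{seed}) give
\begin{equation}
\label{pair}
\int_\Sigma d^3x\,(\bar h_\lambda)^A{}_i\,\delta\pi^i_A=-\frac{\lambda^{-M}}2\left(\int_\Sigma d^3x\,\nu\chi_0^2+o(1)\right),
\end{equation}
and the last integral is non-zero.

In the linear case $Lh=0$. Then (\ref{green}) and (\ref{pair}) give $1\leq C_N\lambda^{-N}\sup_U|h|$, which is (i).

In the non-linear case we take $\mathfrak e=e'-e$. We may assume that $\|\mathfrak e\|_{C^2}$ is small, for otherwise there is nothing to prove. Taylor's formula gives $Lh=O(\|\mathfrak e\|_{C^2}^2)$ and $\delta\pi[h]=\delta\pi+O(\|\mathfrak e\|_{C^1}^2)$. With $N=M$ we obtain
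$$\lambda^{-M}\leq C\left(\|\mathfrak e\|_{C^2}^2+\lambda^{-M}\|\mathfrak e\|_{C^0}\right).$$
The last term can be absorbed on the left, and (ii) follows. This proves B.

\subsection{The $\Delta\neq0$ models without tensor torsion}

Let $v=v[h]$ and $G=G[h]$ now denote the full linearisations of $T_A$ and $H_{ABC}$. A Lorentz-invariant quadratic form cannot pair the tensor torsion with the vector or axial part. So, on the present backgrounds, the linearisations of $\mathfrak T$ and of $\epsilon^{BCEF}T_{ABC}T^A{}_{EF}$ involve only $v$ and $G$. Linearising (\ref{asym}), (\ref{trace}) and the identity $d(e_A\wedge T^A)=T_A\wedge T^A$, we get for every $h$
\begin{equation}
\label{dirac}
\begin{aligned}
\beta D^CG_{ABC}-\alpha(D_Av_B-D_Bv_A)+\ldots&=(Lh)_{AB}-(Lh)_{BA},\\
\rho\,D^Av_A+\ldots&=\mathrm{tr}\,Lh,\\
D_{[A}G_{BCE]}+\ldots&=0 .
\end{aligned}
\end{equation}
The dots are linear in the undifferentiated $h,v,G$. Up to constant rescalings, the principal part on the left is the Dirac operator $d+d^*$ on odd forms, which is symmetric hyperbolic.

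Next, put $Z_A=D^Ch_{AC}$ in this subsection. By (\ref{eom}),
\begin{equation}
\label{wave}
(Lh)_{AB}=m\,D_BZ_A-m\,D^CD_Ch_{AB}+J_{AB}(v,G)+(\mathcal Bh)_{AB},
\end{equation}
where $\mathcal B$ is a first order operator and
$$J_{AB}(v,G)=-\frac b2D^CG_{ABC}+c\left(\eta_{AB}D^Cv_C-D_Av_B\right).$$

Treat $h,v,G$ as independent unknowns. Impose (\ref{dirac}) with zero right-hand sides, and $mD^CD_Ch=J(v,G)+\mathcal Bh$. The usual energy estimates close for $h,v,G\in H^\ell$ and $\dot h\in H^{\ell-1}$, so this system is well posed. We choose initial values with $Z=0$, $v=v[h]$ and $G=G[h]$ on $\Sigma$. This costs one derivative of the data.

Let $\tilde v=v[h]-v$ and $\tilde G=G[h]-G$. By (\ref{wave}), $(Lh)_{AB}=mD_BZ_A+J_{AB}(\tilde v,\tilde G)$. Substitute this into (\ref{dirac}), and use $\beta+b=c-\alpha=3c-\rho=m$. The result is a Dirac system for $(\tilde v+Z,\tilde G)$ whose sources are linear in the undifferentiated $\tilde v,\tilde G$. Also, $D^BJ_{AB}$ consists of commutators. So (\ref{Bianchi}) gives a wave equation for $Z$ with first order sources in $Z,\tilde v,\tilde G$. This homogeneous system has the same structure as the previous one.

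On $\Sigma$ we have $n^BJ_{AB}(\tilde v,\tilde G)=0$, so the linearised constraints give $\dot Z=0$ there. Hence $Z,\tilde v,\tilde G$ vanish and $Lh=0$. Finally, any solution of $Lh=0$ is brought to $Z=0$, with the chosen initial values of $\delta e^A_0$, by solving a wave equation for the gauge parameter. This gives uniqueness modulo gauge and proves C.

\subsection{The $\Delta\neq0$ models near the trivial tetrad}

We first prove instability of a homogeneous solution, and then rescale that solution towards Minkowski space. We use the gauge $e^A_0=\delta^A_0$.

\paragraph{The background.} For a tetrad $e^A_i(t)$, the constraints (\ref{con}) reduce to $f_0=-\mathcal L=0$. At $t=0$ take $e^A_i=\delta^A_i$ and a shear $\dot e^1_2=\dot e^2_1\neq0$. If $\rho/m>0$, we can make (\ref{kin}) vanish by adding an isotropic expansion. If $\rho/m<0$, then $\alpha/m<0$, and we add a velocity $\dot e^0_3$ instead. The evolution equations give a solution analytic in $t$, and (\ref{Bianchi}) propagates the constraints.

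This solution is invariant under the rotation $\mathcal J$ which reverses the signs of $x^1,x^2,e^1,e^2$. For an eikonal $\varphi=x^1+\varphi_0(t)$ we have $|\kappa(\partial_2)|=|\dot e^1_2|$ at $t=0$. So Section 4 applies at all small $t$.

Consider $\mathcal J$-invariant perturbations $\mathfrak e^A_i(t,x^1)$ of period $2\pi/\lambda$. Each component is a sine or a cosine series with wave numbers $\omega=0,\lambda,2\lambda,\ldots$. The Fourier coefficients $W_\omega$ of $W=(\mathfrak e,\dot{\mathfrak e})$ obey
\begin{equation}
\label{ode}
\dot W_\omega=\mathcal M(t,\omega)W_\omega+\mathcal N_\omega .
\end{equation}
The matrix $\mathcal M$ is analytic in $t$ and polynomial in $\omega$, and $\mathcal N$ is the non-linear remainder. All Sobolev norms below are averaged over the period.

\paragraph{A normal form.} We use the Hukuhara--Turrittin theorem for systems with a parameter (\cite{Tur}; \cite{Was}, Chapter II). For a matrix $\mathcal M$ as above, it says that every interval contains a subinterval on which $\dot W=\mathcal MW$ has a formal fundamental matrix $V\exp\int\Lambda\,dt$. Here $V$ is a formal power series in $\omega^{-\gamma}$ with $\det V\not\equiv0$, and $\Lambda$ is a diagonal polynomial in $\omega^\gamma$. The number $1/\gamma$ is a positive integer, and all coefficients are analytic.

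Choose such a compact interval $I$ of small times. Shrink it so that the leading coefficient of $\det V$, and that of each non-zero $\mathrm{Re}\,\Lambda_j$, has no zeros. For large $\omega$, each $\mathrm{Re}\,\Lambda_j$ is then either at least $C^{-1}\omega^\gamma$ or bounded above, uniformly on $I$.

Truncate $V$ at a high order. Then $V$ and $V^{-1}$ are $O(\omega^d)$, with an integer $d$ independent of the truncation. For any prescribed $N$, the variables $\widetilde W_\omega=V^{-1}W_\omega$ obey
\begin{equation}
\label{normal}
\frac d{dt}\widetilde W_\omega=\left(\Lambda+O(\omega^{-N})\right)\widetilde W_\omega+V^{-1}\mathcal N_\omega .
\end{equation}
We fix $N=2d+2$. Let $W^+$ collect the components with $\mathrm{Re}\,\Lambda_j\geq C^{-1}\omega^\gamma$, for all $\omega\geq\lambda$. Let $W^-$ collect the other components and the zero mode $W_0$. The square-sum norm of $\widetilde W=(W^+,W^-)$ satisfies
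\begin{equation}
\label{norms}
C^{-1}\|W\|_{H^{-d}}\leq\|\widetilde W\|\leq C\|W\|_{H^d}.
\end{equation}

\paragraph{Linear data.} Fix $t_*$ inside $I$. Take the wave $h_\lambda$ of Section 4 on $t\leq t_*$, cut off so that it vanishes at the left end of $I$. Since the background is homogeneous, we can take $\chi_0=1$.

The component $\mathfrak e^A_0$ is removed, to any order, by solving $\dot\zeta^A+T^A{}_{C0}\zeta^C=-\mathfrak e^A_0$ in the same class of series. This is possible because $\partial_t$ acts there as $i\lambda\dot\varphi_0(1+O(\varepsilon^2))$, with $\dot\varphi_0\neq0$. The leading amplitude stays non-zero, since $X_1$ is not a gauge polarisation.

Now take the real part and add its image under $\mathcal J$. We obtain a standing wave with the single wave number $\lambda$. It has $|W|\leq C\lambda$ and $|W(t_*)|\geq C^{-1}$, and it satisfies the linearised evolution equations and constraints up to $O(\lambda^{-N})$. Integrating the $W^-$ part of (\ref{normal}) from the left end of $I$, we find at $t_*$
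\begin{equation}
\label{cone0}
\|W^-\|=O(\lambda^{d+1-N})=O(\lambda^{-d-1}),\qquad \|W^+\|\geq C^{-1}\lambda^{-d}.
\end{equation}

\paragraph{Exact data.} Multiply the linearised data $(\delta e_i,\delta\pi)$ of this wave at $t_*$ by $\mu=\exp(-\ln^2\lambda)$, and add them to the background data. The constraints are then violated by $O(\mu\lambda^{-N})$, and each derivative of the violation costs a factor of $\lambda$.

We correct the momenta in two ways, both $\mathcal J$-invariant. First, we add periodic functions $\varpi_A$ of zero mean to $\pi^1_A$. Second, we add a multiple of a constant momentum along which $f_0$ has non-zero derivative. Such a direction exists because $f_0$ is a non-degenerate $\mathcal J$-invariant quadratic form in homogeneous momenta, and the background momentum is non-zero.

We require that the oscillating parts of all $\mathcal C_A$, and the mean of $\mathcal C_0$, vanish. On functions of zero mean, $\partial_1^{-1}$ has norm $O(1/\lambda)$ in the supremum norm. So the linearisation of these equations has a uniformly bounded inverse, and the contraction principle gives corrections of size $O(\mu\lambda^{-N})$. Differentiating the equations shows that their $j$-th derivatives are $O(\mu\lambda^{j-N})$.

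The $\mathcal C_A$ are now constants, and $\mathcal C_0=0$. The components $\mathcal C_1,\mathcal C_2$ are odd under $\mathcal J$, so they vanish. By (\ref{con}), $e^A_3\mathcal C_A=\partial_1(e^A_3\pi^1_A)$ has zero mean, so $\mathcal C_3=0$ as well.

We have obtained exact data, which tend to the background data in $C^\infty$ as $\lambda\to\infty$. By (\ref{norms}), the corrections and the non-linear terms change $\widetilde W$ by $O(\mu\lambda^{d-N})$. Hence (\ref{cone0}) gives
\begin{equation}
\label{cone1}
\Phi\equiv\|W^+\|^2-\|W^-\|^2\geq C^{-1}\mu^2\lambda^{-2d}\qquad\text{at }t=t_* .
\end{equation}

\paragraph{Non-linear growth.} We use $\Phi$ as a Chetaev function. Let $\ell=3d+7$, and fix a small $\delta_0$ and any $B$. Suppose that a smooth symmetric solution with these data exists for $0\leq t-t_*\leq\lambda^{-\gamma/2}$, with $|\mathfrak e|\leq2\delta_0$ and $\|\mathfrak e\|_{C^\ell}\leq B$.

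The evolution equations are smooth in the tetrad and polynomial in its derivatives. By the product estimate, interpolation and (\ref{norms}),
$$\|\mathcal N\|_{H^d}\leq C_B\|W\|_{H^{d+3}}^2\leq C_B\|W\|_{H^{-d}}\|W\|_{H^{3d+6}}\leq C'_B\|\widetilde W\| ,$$
with constants independent of $\lambda$. Then (\ref{normal}) yields
$$\dot\Phi\geq2C^{-1}\lambda^\gamma\|W^+\|^2-C''_B\left(\|W^+\|^2+\|W^-\|^2\right).$$
For large $\lambda$, this gives $\dot\Phi\geq C^{-1}\lambda^\gamma\Phi$ as long as $\Phi\geq0$. By (\ref{cone1}), $\Phi$ stays positive and reaches
$$C^{-1}\lambda^{-2d}\exp\left(C^{-1}\lambda^{\gamma/2}-2\ln^2\lambda\right)\longrightarrow\infty .$$
But $\Phi\leq CB^2$ by (\ref{norms}). So for each $B$, no such solution exists once $\lambda$ is large enough.

\paragraph{Rescaling.} Every term of (\ref{eom}) contains two derivatives. Hence, if $e^A_\mu(t,x)$ is a solution, so is $e^A_\mu(t_*+t/j,\,x/j)$. As $j\to\infty$, the rescaled background tends in $C^\infty$ to the constant tetrad $e(t_*)$.

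For each $j$, let $\lambda_j$ be a large multiple of $j$, so that the rescaled data are $2\pi$-periodic. Take it so large that three conditions hold: the previous paragraph applies with $B=j^{\ell+1}$; the perturbation of the data is below $1/j$ in $C^j$; and $t_j=j\lambda_j^{-\gamma/2}<1/j$. For large $j$, a solution of the kind described in D would scale back to one of those just excluded. This proves D.

\subsection{Comparison with the weak field results}

The number $\Delta$ can already be seen around the trivial tetrad. In Ref.~\cite{GSV}, the metric vector mode is a free wave which resonantly drives the rotational one. The coefficient of this source is $\Delta/(2\alpha\beta)$ in our notation. Correspondingly, the vector modes of Ref.~\cite{Bah} obey an equation with the operator $\square^2$. That paper also notes a relation among the parameters at which its two vector fields decouple, and this relation is $\Delta=0$. What is new here is that the same condition decides the non-linear Cauchy problem.

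In Minkowski space the resonance gives only linear growth in time and costs one derivative. Tensor torsion feeds the driven mode back into the driving one through the scalars, as (\ref{lead}) shows. Statements B and C say that linear ill-posedness occurs exactly when this part of the torsion is present. It vanishes for the trivial tetrad and for the conformally trivial cosmological tetrads of Ref.~\cite{GSV2}, so the coupling (\ref{coupling}) was absent from those calculations.

Tensor torsion is nevertheless common. For a static tetrad $e^0=F_0\,dt$, $e^i=F_1\,dx^i$, and $k$ of unit frequency, one finds $|\kappa(u)|=|u^AD_A\ln(F_0/F_1)|$. This is the transverse gradient which bends light rays. By (\ref{disp}), around any such vacuum solution a wave of local frequency $\lambda$ has the leading growth rates
$$\frac{\sqrt3}4\left|\frac{\Delta\,\kappa^2\lambda}{\beta\rho}\right|^{1/3}\qquad\text{and}\qquad\frac{\sqrt3}4\left|\frac{\Delta\,\kappa^2\lambda}{m\alpha}\right|^{1/3}$$
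per unit proper time.

\section{Conclusions}

The vacuum Cauchy problem of a generic New GR model is well posed precisely when $2ac=b(a+b)$. Up to normalisation, the well-posed models are
$$a=1,\qquad c=\frac{b(1+b)}2,\qquad b\neq-1,\ \tfrac13,\ 1,$$
and their parameters approach those of GR as $b\to1$. All other generic models fail at arbitrarily weak fields, although their kinetic matrix never degenerates. This includes every model with $a>|b|$ and $2c>a+b$, the region proposed in Ref.~\cite{GSV}, since $\Delta>0$ there. A stable number of degrees of freedom is therefore not enough to carry the weak field behaviour over to the full theory.

The obstruction is also independent of one's attitude to ghosts. The models on the conic still have the vector ghosts of Ref.~\cite{Bah}, and yet they evolve predictably for a finite time. We have not studied their long-time behaviour, the coupling to matter, or the non-generic models. Off the conic, the growth rate $\lambda^{1/3}$ suggests well-posedness in Gevrey classes of index below $3$, and we leave that question open.

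\begin{thebibliography}{99}

\bibitem{HaSh} K. Hayashi, T. Shirafuji, {\it New general relativity}, Phys. Rev. D {\bf 19} (1979) 3524.

\bibitem{GSV} A. Golovnev, A. N. Semenova, V. P. Vandeev, {\it Gravitational waves in New General Relativity}, arXiv:2309.02853.

\bibitem{GSV2} A. Golovnev, A. N. Semenova, V. P. Vandeev, {\it Conformal transformations and cosmological perturbations in New General Relativity}, arXiv:2312.16021.

\bibitem{TB} K. Tomonari, D. Blixt, {\it Degrees of freedom of New General Relativity: Type 2, Type 3, Type 5, and Type 8}, arXiv:2410.15056.

\bibitem{Bah} S. Bahamonde, D. Blixt, K. F. Dialektopoulos, A. Hell, {\it Revisiting stability in New General Relativity}, arXiv:2404.02972.

\bibitem{KN} R. Kuhfuss, J. Nitsch, {\it Propagating modes in gauge field theories of gravity}, Gen. Rel. Grav. {\bf 18} (1986) 1207.

\bibitem{Gol} A. Golovnev, {\it Vector modes in Type 3 New GR}, arXiv:2605.22329.

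\bibitem{Kop} W. Kopczy\'nski, {\it Problems with metric-teleparallel theories of gravitation}, J. Phys. A {\bf 15} (1982) 493.

\bibitem{CG} C. Cheng, M.-J. Guzm\'an, {\it Hyperbolicity analysis of the linearised 3+1 formulation in the Teleparallel Equivalent of General Relativity}, arXiv:2602.01830.

\bibitem{CB} Y. Four\`es-Bruhat, {\it Th\'eor\`eme d'existence pour certains syst\`emes d'\'equations aux d\'eriv\'ees partielles non lin\'eaires}, Acta Math. {\bf 88} (1952) 141.

\bibitem{Lax} P. D. Lax, {\it Asymptotic solutions of oscillatory initial value problems}, Duke Math. J. {\bf 24} (1957) 627.

\bibitem{IP} V. Ya. Ivrii, V. M. Petkov, {\it Necessary conditions for the Cauchy problem for non-strictly hyperbolic equations to be well-posed}, Russian Math. Surveys {\bf 29}:5 (1974) 1.

\bibitem{Met} G. M\'etivier, {\it Remarks on the well-posedness of the nonlinear Cauchy problem}, arXiv:math/0611441.

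\bibitem{HKM} T. J. R. Hughes, T. Kato, J. E. Marsden, {\it Well-posed quasi-linear second-order hyperbolic systems with applications to nonlinear elastodynamics and general relativity}, Arch. Rational Mech. Anal. {\bf 63} (1977) 273.

\bibitem{Tur} H. L. Turrittin, {\it Asymptotic expansions of solutions of systems of ordinary linear differential equations containing a parameter}, in Contributions to the Theory of Nonlinear Oscillations II, Ann. of Math. Studies {\bf 29} (1952) 81.

\bibitem{Was} W. Wasow, {\it Linear Turning Point Theory}, Springer, 1985.

\end{thebibliography}

\end{document}
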